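# A Short Proof of the Sublogarithmic Approximation for Tollbooth Pricing on a Cactus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the tollbooth problem a vendor prices the edges of a network, and each buyer takes a cheapest path between her two vertices if she can afford it. Turko and Byrka showed that on a cactus with $m$ edges the optimal revenue can be approximated within a factor of $O(\log m/\log\log m)$ in polynomial time. This extended a theorem of Gamzu and Segev on trees. We give a short, self-contained proof of the result for cactus graphs.

The proof rests on two observations. First, if a buyer's path crosses a separator, one of her endpoints can be moved to the separator at the loss of at most half of her payment. This replaces the case analysis of the earlier proofs by a single argument. Second, buyers who leave their part of the graph to go around a cycle can be served at the moment that cycle is split. This makes the recursive subproblems independent.

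## 1 Introduction

In envy-free pricing a vendor posts prices for her goods, and every buyer then selects a bundle of maximum utility. The vendor wants to collect as much as possible. We consider unlimited supply, so a good sold to one buyer remains available to all others.

In the tollbooth problem the goods are the edges of a graph. A buyer wants to travel between two given vertices and has a budget for the trip. On a tree her route is fixed, and the prices only decide whether she travels. On a graph with cycles they also decide her route. This paper concerns cactus graphs, in which no edge lies on two cycles.

### 1.1 Related work

Guruswami et al. [8] introduced the problem. They proved that it is APX-hard on trees, and solved it exactly on trees when all buyers share an endpoint. With $m$ goods and $n$ buyers, a single common price gives an $O(\log m+\log n)$-approximation, even for general valuations [2, 8].

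For trees, Elbassioni et al. [5] obtained the ratio $O(\log m)$, and Gamzu and Segev [6] improved it to $O(\log m/\log\log m)$. For paths, Grandoni and Rothvoß [7] gave a PTAS. Hoefer et al. [9] adapted the method of [6] to the design of fare zones.

Turko and Byrka [11] extended the bound of [6] to cactus graphs, and theirs is the only proof of this result that we know. Constantinescu, Turko and Wattenhofer [4] later obtained an $O(\log m)$-approximation on grids of bounded width.

### 1.2 Our result

We give a new proof of the main theorem of [11].

**Theorem 1.** *The tollbooth problem with unlimited supply on cactus graphs with $m$ edges has a deterministic polynomial time $O\!\left(\frac{\log m}{\log\log m}\right)$-approximation algorithm.*

The proof uses no earlier result on pricing. In particular, it does not assume the theorem for trees.

### 1.3 Model and preliminaries

An instance consists of a simple cactus $G$ with $m$ edges and a set $B$ of $n$ buyers. Buyer $i$ has endpoints $u_i,v_i$ and a budget $b_i>0$. For non-negative edge prices $p$, let $d_p$ denote the shortest-path distance. Buyer $i$ pays $d_p(u_i,v_i)$ if this is at most $b_i$, and pays nothing otherwise. The total payment is $\operatorname{rev}(p)$, and its maximum is $\mathrm{OPT}(G,B)$, or simply $\mathrm{OPT}$.

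We assume that $G$ is connected, since components can be priced separately, and that $u_i\ne v_i$. Paths and cycles are simple, an *arc* is a subpath of a cycle, and logarithms are binary.

Let $b_{\max}$ be the largest budget. Capping all prices at $b_{\max}$ does not change the payment of anyone who buys. Since revenue is upper semicontinuous, there is an optimal solution with all prices in $[0,b_{\max}]$. Moreover, $\mathrm{OPT}\ge b_{\max}$: charge $b_{\max}$ on the edges at one endpoint of a richest buyer, and nothing elsewhere.

### 1.4 Overview of techniques

We keep the outer scheme of Gamzu and Segev [6]. A set of $O(k)$ vertices, which we call portals, cuts the graph into pieces that are $\Omega(k)$ times smaller. We find a constant factor approximation for the buyers who must cross a portal, and recurse on the pieces. Taking $k$ to be a small power of $\log m$ lets us guess the rounded lengths of all pieces, and gives $O(\log m/\log\log m)$ levels. Two steps differ from [6, 11].

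**Moving one endpoint.** The earlier proofs divide the revenue between a skeleton and its complement, and then between whole and partial segments of the skeleton. In [11], cyclic and acyclic segments need further separate procedures. We make none of these distinctions. Each piece is either optimized or *collapsed*, which puts its whole interior at distance zero from one portal. Collapsing the piece at one end of a buyer's path leaves her with the rest of that path. For one of the two ends, the rest is worth at least half.

**Independent subproblems.** A cheapest path between two vertices of a piece may leave the piece and go around a cycle. In [11] this couples the subproblems, which are reconciled by interval guesses for the outside paths, an approximate revenue function and a knapsack-type dynamic program. We show that all such buyers on one cycle are separated by the same two vertices. They can therefore be served at once by the procedure we already have, and the recursion can ignore the outside of a piece.

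**Borrowed ingredients.** Rounding lengths to powers of two and placing the length of a segment on its end edges come from [6], and for segments with cycles from [11]. Making one end of a demand free at random is the idea of Balcan and Blum [1] for graph vertex pricing, and is also used in [6, 11]. Lemma 6 is a variant of the dynamic programs for rooted instances in [4, 8, 11]. Our choice of a vertex opposite a portal is related to the unused edge of a cycle in [11].

## 2 Graph decomposition

This section cuts the cactus into pieces and sorts the buyers into three classes.

### 2.1 The tree of blocks

The *blocks* of a cactus are its bridges and its cycles. Let $T$ be the tree whose nodes are the vertices and the blocks of $G$, with each block adjacent to its vertices. We use three standard facts.

- **(C1)** Every $u$–$v$ path of $G$ visits the vertices and blocks of the $u$–$v$ path of $T$ in order, and uses no edge of another block. In each of these cycles it takes one of two complementary arcs, and every combination of arcs gives a path.
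- **(C2)** A connected union of blocks contains every path between two of its vertices. We call such a subgraph *convex*.
- **(C3)** No two vertices are joined by three internally disjoint paths, and two cycles share at most one vertex.

### 2.2 Balanced decomposition

A non-empty set $X$ of vertices partitions the edges of $G$ into *pieces*. For each component $K$ of $G-X$, the edges with an end in $K$ form a piece with *interior* $K$. An edge with both ends in $X$ is a piece by itself, with empty interior. The vertices of $X$ in a piece are its *terminals*.

We call $X$ a **portal set**, and its elements *portals*, if every piece has at most two terminals. The terminals of a piece $F$ are denoted $l_F$ and $r_F$, with $l_F=r_F$ if there is only one. Every set of one or two vertices is a portal set. By (C3), at most two pieces join the same two portals, so at most $|X|^2$ pieces have two terminals.

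**Lemma 2.** *Let $G$ have $N$ vertices and let $k\ge2$. In polynomial time one can find a portal set of size at most $4k$ such that every piece with non-empty interior has at most $6N/k$ vertices.*

We take a balanced separator of a spanning tree and add the vertices at which it branches in $T$. The proof is in Appendix A.1.

### 2.3 Classification of buyers

Fix a portal set $X$, and call a cycle **split** if it contains at least two portals. We need the following subgraphs.

- For a split cycle $C$, let $G_C$ be the union of the pieces that contain an edge of $C$.
- Let $G'$ be $G$ without the edges that lie on a split cycle and are incident to a portal.
- For a piece $F$ with non-empty interior, let $F'$ consist of that interior and the edges of $F$ that remain in $G'$, together with their ends.

**Lemma 3.** *The graphs $G_C$ are convex in $G$ and pairwise edge-disjoint. Each $F'$ is convex in $G'$.*

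*Proof.* A cycle that is not split lies within one piece. A split cycle $C$ is cut by its portals into arcs, each of which lies in a piece and joins its two terminals. Thus a piece containing an edge of $C$ has two terminals on $C$, and by (C3) it contains no edge of another split cycle. Hence the graphs $G_C$ are edge-disjoint, and each is a connected union of blocks.

No split cycle survives in $G'$, so every block of $G'$ lies within one piece. Also, $F'$ is connected, because no edge inside the interior of $F$ was deleted. ∎

A buyer is **separated** by $X$ if every path between her endpoints contains a portal, possibly as an end. Every other buyer has both endpoints in the interior of one piece $F$, and we write $B_F$ for the set of these buyers. Given prices $p$, a buyer in $B_F$ is **local** if one of her cheapest paths in $G$ lies in $F'$. Otherwise she is **detouring**. The algorithm will not need to know which buyers are local.

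**Lemma 4.** *Fix prices $p$ and a portal $a_C$ on each split cycle $C$. There are vertices $x_C\in C$ with the following property. For every detouring buyer there is a split cycle $C$ such that both her endpoints lie in $G_C$ and she is separated by $\{a_C,x_C\}$.*

*Proof.* Walk once around $C$ from $a_C$, and let $x_C$ be the last vertex reached, before returning, at a cost of at most half the cost of $C$. Possibly $x_C=a_C$. Every arc that avoids both $a_C$ and $x_C$ then costs at most half as much as $C$.

Take a detouring buyer in $B_F$, and let $Q$ be her cheapest path in $F'$. By Lemma 3 it is cheapest in $G'$, but it is not cheapest in $G$. By (C1), in some cycle $C$ it takes an arc $A$ that costs strictly more than the complementary arc. This cycle is split, since otherwise switching arcs would give a cheaper path in $G'$. As $A$ lies in $F$, we have $F\subseteq G_C$.

The arc $A$ lies in $G'$, so it contains no portal, and $a_C$ is on the complementary arc. Since $A$ costs more than half as much as $C$, it contains $x_C$. By (C1), every path of the buyer contains one of these two arcs. ∎

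## 3 Algorithm for separated buyers

This section proves the following statement.

**Proposition 5.** *Suppose that all buyers are separated by a given portal set $X$. Then prices with revenue at least $\mathrm{OPT}/72$ can be found in time $(2+\log(4m^2n))^{|X|^2}$ times a polynomial in the input size.*

Throughout the section, budgets are scaled so that $b_{\max}=W:=4mn$.

Let $d_p^F$ denote distance within a piece $F$. The **length** of $F$ is $d^F_p(l_F,r_F)$. Cutting a path at its portals shows that the distance between two portals $a,a'$ depends only on the vector $c=(c_F)$ of piece lengths. We denote it by $\delta_c(a,a')$. For a portal $a$ and a vertex $u$ in the interior of $F$, we then have

$$
d_p(u,a)=\min_{s\in\{l_F,\,r_F\}}\bigl(d_p^F(u,s)+\delta_c(s,a)\bigr).\tag{1}
$$

### 3.1 The case of two roots

By (1), a piece will be optimized for an objective that depends on the distances to its terminals. This can be done exactly.

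**Lemma 6.** *Let $F$ be a connected cactus with at most $m$ edges, and let $l,r$ be vertices of $F$. For each vertex $v$ let a table $g_v:\{0,\dots,mW\}^2\to\mathbb Q\cup\{-\infty\}$ be given. Prices in $\{0,\dots,W\}$ that maximize $\sum_v g_v\bigl(d_p^F(v,l),d_p^F(v,r)\bigr)$ can be found in polynomial time.*

*Proof.* We encode two shortest-path trees by vertex labels. For each root $s\in\{l,r\}$, a label of $v$ specifies:

- a distance $h_s(v)\in\{0,\dots,mW\}$, with $h_s(s)=0$;
- a rank $\rho_s(v)\in\{0,\dots,m\}$;
- a neighbor $\pi_s(v)$, called the parent, unless $v=s$.

There are polynomially many labels. A price $w\in\{0,\dots,W\}$ *fits* an edge $xy$ if, for both roots and both orders of $x$ and $y$,

$$
h_s(x)\le h_s(y)+w,\qquad\text{and}\qquad \pi_s(x)=y\ \Longrightarrow\ h_s(x)=h_s(y)+w\ \text{ and }\ \rho_s(y)<\rho_s(x).
$$

Suppose that prices $p$ fit all edges. The inequalities give $h_s(v)\le d_p^F(v,s)$. Ranks decrease along parents, so following parents from $v$ leads to $s$, along a path of cost $h_s(v)$. Hence $h_s(v)=d_p^F(v,s)$. Conversely, any prices in $\{0,\dots,W\}$ fit the labels read off from their shortest-path trees, with the depth in the tree as rank.

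It therefore suffices to maximize, over all labelings, the sum of the terms $g_v(h_l(v),h_r(v))$ and of one term per edge. The edge term is $0$ if some price fits and $-\infty$ otherwise. Each term depends on the labels of one vertex or of two adjacent vertices, so standard variable elimination [3] applies.

A leaf block contains a vertex $v$ with at most two neighbors. Replace the terms involving $v$ by the maximum of their sum over the label of $v$, tabulated as a function of the neighbors' labels. Delete $v$, and join its neighbors if there are two and they are not yet adjacent. The graph remains a connected cactus, so we can repeat until one vertex is left. Backtracking recovers the labels and the prices. ∎

### 3.2 Price rounding

Let $\Gamma$ consist of $0$ and the powers $1,2,4,\dots$ that do not exceed $mW$. Then $|\Gamma|\le 2+\log(4m^2n)$.

**Lemma 7.** *There are prices $q$ in $\{0,\dots,W\}$ with $\operatorname{rev}(q)\ge\mathrm{OPT}/4$ under which the length of every piece belongs to $\Gamma$.*

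We round optimal prices down to integers and lower them one unit at a time until each length reaches $\Gamma$. The proof is in Appendix A.2.

### 3.3 Pricing strategies

To **collapse** a piece $F$ of length $c_F$ onto its terminal $s$, charge $c_F$ on each edge of $F$ at the other terminal, if there is one, and charge zero on all remaining edges of $F$. The length of $F$ is still $c_F$. Every interior vertex is now at distance zero from $s$, because the interior is connected and adjacent to $s$.

A **strategy** $(c,\sigma)$ gives each piece a length $c_F\in\Gamma$, which is zero if $l_F=r_F$, and one of three states $\sigma_F$: *active*, *collapsed onto $l_F$*, or *collapsed onto $r_F$*. Prices **implement** the strategy if the collapsed pieces are priced as above, and each active piece $F$ has prices in $\{0,\dots,W\}$ and length $c_F$.

A vertex is **anchored** at a portal $a$ if it equals $a$ or lies in the interior of a piece collapsed onto $a$. The **score** of implementing prices is the total payment of the buyers who have at least one anchored endpoint. It is at most the revenue.

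**Lemma 8.** *Given a strategy, in polynomial time one can find implementing prices of maximum score, or decide that no prices implement it.*

*Proof.* Consider a buyer with one endpoint anchored at $a$, and let $u$ be her other endpoint. Her cheapest path costs $d_p(u,a)$. If $u$ is anchored too, this cost is determined by the strategy. Otherwise $u$ lies in the interior of an active piece $F$. By (1), her payment is then a known function of $d_p^F(u,l_F)$ and $d_p^F(u,r_F)$. Let $g_u$ be the sum of these functions over all such buyers at $u$.

Up to a constant, the score is the sum of these terms $g_u$, so each active piece $F$ can be optimized separately by Lemma 6. To enforce its length, give each terminal the table that is $0$ when its two arguments sum to $c_F$ and $-\infty$ otherwise. ∎

A standard pairwise independent family [10] keeps the number of state vectors small. Identify the three states with $\mathbb Z_3$, and give the pieces distinct vectors $z_F\in\mathbb Z_3^t$, where $t=\lceil\log_3m\rceil$. Let $\Sigma$ be the family of state vectors

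$$
\sigma_F=\alpha+\langle\beta,z_F\rangle,\qquad \alpha\in\mathbb Z_3,\ \ \beta\in\mathbb Z_3^t.
$$

It has at most $9m$ members. For uniformly random $\alpha$ and $\beta$, each state is uniform and the states of any two distinct pieces are independent.

**Lemma 9.** *Some strategy $(c,\sigma)$ with $\sigma\in\Sigma$ is implemented by prices of score at least $\mathrm{OPT}/72$.*

*Proof.* Take $q$ from Lemma 7, and let $c$ be its vector of piece lengths. Draw $\sigma$ by choosing $\alpha$ and $\beta$ uniformly. Obtain $q_\sigma$ from $q$ by collapsing the pieces as $\sigma$ prescribes. These prices implement $(c,\sigma)$.

Consider a buyer who buys a path $P$ of cost $d$ under $q$. This path contains a portal. Name her endpoints $u$ and $v$ so that this portal is at distance at least $d/2$ from $u$. Let $a$ be the last portal on $P$ in the direction from $u$ to $v$. Then

$$
d/2\le d_q(u,a)\le d .
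$$

Either $v=a$, or $v$ lies in the interior of a piece with terminal $a$.

Consider the event that $v$ is anchored at $a$, while $u$ is a portal or lies in the interior of an active piece. It restricts the states of at most two pieces, one for each endpoint. These pieces are distinct because the buyer is separated, so the event has probability at least $1/9$. When it occurs,

$$
d_{q_\sigma}(u,v)=d_{q_\sigma}(u,a)=d_q(u,a).
$$

The second equality holds because all piece lengths are unchanged, and so are the prices in the piece of $u$ if $u$ is not a portal. The buyer can thus afford her path, and contributes at least $d/2$ to the score.

Summing over the buyers, the expected score is at least $\operatorname{rev}(q)/18\ge\mathrm{OPT}/72$. ∎

*Proof of Proposition 5.* Apply Lemma 8 to each of the at most $9m\,|\Gamma|^{|X|^2}$ strategies with $\sigma\in\Sigma$, and return the prices of highest score. Lemma 9 gives the guarantee. ∎

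## 4 Constructing the global solution

Fix $k=12\lceil(\log 2m)^{1/4}\rceil$, where $m$ is the number of edges of the original graph. The same $k$ is used in all recursive calls.

### 4.1 The recursion

Given $(G,B)$, compute a portal set $X$ by Lemma 2. Build the following three price vectors and return the one with the highest revenue. Edges whose price is not specified cost zero.

1. **Separated buyers.** Apply Proposition 5 to $G$, $X$ and the buyers separated by $X$.
2. **Detouring buyers.** On each split cycle $C$ fix a portal $a_C$. For each vertex $x\in C$, apply Proposition 5 to $G_C$, the portal set $\{a_C,x\}$, and the buyers with both endpoints in $G_C$ who are separated by this set. Price $G_C$ by the solution that earns the most in its own instance.
3. **Local buyers.** For each piece $F$ with $B_F\neq\emptyset$, price $F'$ by a recursive call on $(F',B_F)$. Charge $b_{\max}+1$ on every edge outside $G'$.

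The second vector is well defined by Lemma 3.

**Lemma 10.** *If the recursion has at most $L$ levels, the returned prices have revenue $R\ge\mathrm{OPT}(G,B)/(144L)$.*

*Proof.* We use induction on $L$. Classify the buyers with respect to optimal prices $p^*$, and bound what each class pays under $p^*$.

The separated buyers pay at most $72R$, by Proposition 5.

By Lemma 4, each detouring buyer appears in the instance that step 2 builds for some cycle $C$ and $x=x_C$. By Lemma 3, the payment of a buyer with both endpoints in $G_C$ depends only on the prices in $G_C$, and no buyer has both endpoints in two of these graphs. So the optima of these instances add up to at least what the detouring buyers pay, and the second vector earns at least $1/72$ of this sum. Hence the detouring buyers pay at most $72R$.

A local buyer in $B_F$ pays the same in $F'$ as in $G$. The local buyers therefore pay at most $\sum_F\mathrm{OPT}(F',B_F)$. Under the third vector every affordable path lies in $G'$. By Lemma 3, each buyer in $B_F$ then pays exactly what she pays in the recursive solution. By induction, the local buyers pay at most $144(L-1)R$. This also holds for $L=1$, when there are no local buyers.

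Adding the three bounds gives $\mathrm{OPT}(G,B)\le144LR$. ∎

### 4.2 Summing up

*Proof of Theorem 1.* By Lemma 2, each recursive call reduces the number of vertices by a factor of at least $k/6\geq 2$. The number of levels is therefore

$$
L\le1+\frac{\log(m+1)}{\log(k/6)}=O\!\left(\frac{\log m}{\log\log m}\right),
$$

and Lemma 10 gives the approximation ratio.

The graphs on one level are edge-disjoint, so there are at most $mL$ calls. Each uses Proposition 5 at most $m+1$ times, with at most $4k$ portals. The remaining factor in the running time is at most

$$
\bigl(2+\log(4m^2n)\bigr)^{16k^2}=2^{O\left(\sqrt{\log 2m}\,\cdot\,\log\log (4mn)\right)} .
$$

This is polynomial in $mn$, because $\log\log(4mn)=O\bigl(\sqrt{\log(4mn)}\bigr)$. ∎

## 5 Concluding remarks

One procedure for separated buyers, applied to the whole graph and to the graphs $G_C$, gives the full guarantee of [11]. On a tree there are no split cycles, so Lemmas 3 and 4 and step 2 disappear, and what remains is a short proof of the theorem of Gamzu and Segev. We have not tried to optimize the constants or the degree of the polynomial.

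Turko and Byrka ask whether a sublogarithmic ratio is possible for graphs of bounded treewidth. Our proof does not answer this. With three or more terminals, a piece cannot in general be collapsed onto one of them without changing the distances between the others.

## A Deferred proofs

### A.1 Balanced decomposition

*Proof of Lemma 2.* If $N\le k$, take all vertices. Assume from now on that $N>k$.

**Construction.** Root a spanning tree $U$ of $G$. While some vertex has more than $N/k$ vertices in its current subtree, choose a deepest such vertex, add it to a set $Y$, and discard its subtree. Then $1\le|Y|\le k$, and every component of $U-Y$ has at most $N/k$ vertices.

Let $S$ be the smallest subtree of $T$ containing $Y$. Call a node *branching* if it has degree at least three in $S$. Let $X$ consist of $Y$, the branching vertices, and the neighbors in $S$ of the branching blocks. All leaves of $S$ belong to $Y$, so the degrees of the branching nodes sum to at most $3|Y|$. Hence $|X|\le4k$.

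**At most two terminals.** Suppose that a component $K$ of $G-X$ has three neighbors $a_1,a_2,a_3\in X$. Attach them as leaves to a spanning tree of $K$. The smallest subtree $Z$ containing them consists of three paths from a vertex $z\in K$, and it meets $X$ only in $a_1,a_2,a_3$. Let $\mu$ be the node of $T$ that lies on all three paths of $T$ between $a_1,a_2,a_3$. These paths lie in $S$.

If $\mu$ is a vertex, it is one of the $a_j$ or it is branching, so $\mu\in X$. By (C1) it lies on all three leaf-to-leaf paths of $Z$. This forces $\mu=z\notin X$, a contradiction.

If $\mu$ is a block, it is branching, so its three neighbors in the directions of $a_1,a_2,a_3$ belong to $X$. By (C1) they lie in $Z$, so they are $a_1,a_2,a_3$ themselves. By (C2), $Z$ then lies in the block $\mu$. This is impossible, since $z$ has degree three in $Z$.

**Size.** Let $K$ be a component of $G-X$. A portal has at most two edges into $K$, since three would give three internally disjoint paths to a vertex of $K$, contrary to (C3). Thus at most four edges leave $K$.

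The vertex set of $K$ is a union of components of $U-X$, and each of them has an edge of $U$ leading to $X$. So there are at most four of them, and the piece has at most $4N/k+2\le6N/k$ vertices. ∎

### A.2 Price rounding

*Proof of Lemma 7.* Let $p^*$ be optimal prices in $[0,W]$. In each piece, start from $\lfloor p^*\rfloor$ and move towards $\lfloor p^*/2\rfloor$, lowering one price by one unit at a time. The length of the piece starts at an integer $\ell\le mW$, falls by at most one in each step, and would end at $\ell/2$ or below. It therefore passes through every integer in $[\ell/2,\ell]$. One of these belongs to $\Gamma$, and we stop there.

The resulting prices satisfy $p^*/2-1\le q\le p^*$ on every edge, so

$$
d_{p^*}/2-m\le d_q\le d_{p^*}.
$$

Everyone who buys under $p^*$ still buys under $q$. Hence $\operatorname{rev}(q)\ge\mathrm{OPT}/2-mn\ge\mathrm{OPT}/4$, because $\mathrm{OPT}\ge W=4mn$. ∎
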